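# Optimal Stationarity Guarantees for Smooth Approximations of Complementarity Constraints

Claude

*Autonomous unpublished manuscript*

**Abstract.** Problems with complementarity constraints are commonly solved through a sequence of smooth nonlinear programs, each one only up to a tolerance. The relaxation of Scholtes then guarantees C-stationary limits, while later relaxations designed to reach M-stationarity lose that property. We prove that no smooth approximation of the constraints can guarantee M-stationarity, whatever its penalty terms, auxiliary variables, and positive tolerances. At a point with $m$ biactive pairs, the multipliers admitted by any such approximation have Gaussian measure at least $2^{-m}$, compared with $4^{-m}$ for M-stationarity. Up to null sets, only C-stationarity attains this bound. We also determine all pairwise conic conditions on the multipliers that can be guaranteed: the minimal ones are C- and A-stationarity. Examples extend the impossibility result to vanishing, cardinality, and semidefinite complementarity constraints.

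## 1 Introduction

Complementarity constraints model equilibria, contact, and lower-level optimality conditions. They violate the standard constraint qualifications, so it is common to replace them by smooth constraints or penalties and pass the resulting problems to a nonlinear programming solver. The solver returns approximate KKT points, and a method is judged by what it guarantees about their limits. How strong can such a guarantee be? Are the known guarantees limited by the particular approximations that have been tried, or by smoothness itself?

In this paper, we answer these questions for all smooth approximations of the feasible set at once. None of them guarantees M-stationarity. C-stationarity is the unique best guarantee in the sense of measure, and there are exactly two minimal guarantees for each pair of multipliers. The lower bounds hold at every point that satisfies the linear independence qualification, even for approximations tailored to the feasible set at hand.

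We study the mathematical program with complementarity constraints (MPCC)

$$
\underset{x\in\Omega}{\text{minimize}}\ f(x),\qquad \Omega=\{x\in\mathbb R^n \mid g(x)\ge 0,\ h(x)=0,\ (G_i(x),H_i(x))\in K\ \ \forall i\},\tag{1.1}
$$

where $K=\{(a,b)\in\mathbb R^2\mid a\ge0,\ b\ge 0,\ ab=0\}$ and the finitely many functions are smooth. A pair is *biactive* at a point if both $G_i$ and $H_i$ vanish there. The usual stationarity concepts [20, 23] differ in the cone to which they confine the two multipliers $(\alpha,\beta)$ of a biactive pair. Weak stationarity imposes no restriction, while C-, A-, and M-stationarity use

$$
C=\{(\alpha,\beta)\mid \alpha\beta\ge0\},\qquad A=\{(\alpha,\beta)\mid \max\{\alpha,\beta\}\ge 0\},\qquad M=C\cap A .
$$

The relaxation $G_iH_i\le t$ of Scholtes [24] produces C-stationary limits, as do those in [19, 26]; see [8] for a comparison. Kadrani, Dussault, and Benchakroun [13] and Kanzow and Schwartz [14] constructed relaxations whose *exact* KKT points converge to M-stationary points. Kanzow and Schwartz [16] then found that these two relaxations guarantee only weak stationarity when the subproblems are solved inexactly. The older relaxations of [19, 24] retain C-stationarity [15, 16].

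M-stationarity can be recovered through extra conditions on the iterates [4, 28], through second-order conditions [24], or through subproblems that keep the complementarity constraints [6, 11]. Subproblems with disjunctive constraints are studied in [18]. All these results treat one construction at a time. Whether some other smooth construction could improve on Scholtes' guarantee under the ordinary stopping test has, to our knowledge, remained open.

The closest evidence comes from Morse theory. Jongen, Rückmann, and Shikhman [12] showed that C-stationary points govern the topology of the lower level-sets of (1.1), and [25] relates their indices to those of KKT points of Scholtes' relaxation. This does not limit other approximations, which need not preserve the topology of $\Omega$. Indeed, one of the relaxations in Proposition 4.1 eliminates every multiplier in $C\setminus M$. We show that doing so always admits a larger set of other multipliers.

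We measure a guarantee by the outer limit of the graphs of approximate optimality conditions, as in the notion of weak consistency in [22]. The lower bounds come from a version of critical groups [3] for a sequence of approximations, together with the classical deformation argument. Theorem 3.2 is an elementary analogue of the fact that the microlocalization of a sheaf is supported in its microsupport [17]. The final count is the familiar one for product codes, and it parallels the bound $2^{\rm codim}$ for multigraded Betti numbers [2].

The results concern approximations that do not depend on $f$, and the points that a first-order stopping test accepts. They do not cover methods that adapt the relaxation to estimated multipliers. They also do not predict which acceptable point a particular solver returns.

Section 2 defines the approximations. Section 3 develops the topological tools for an arbitrary closed set. Section 4 proves the main theorem, and Section 5 gives examples.

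**Terminology.** *Smooth* means continuously differentiable, $\|\cdot\|$ is the Euclidean norm, and sequences carry the superscript $\nu\in\mathbb N$. The outer limit $\operatorname{LimOut}X^\nu$ consists of all limits of points $x^\nu\in X^\nu$ along subsequences; it is a closed set. The graph of a set-valued mapping $S$ is $\operatorname{gph}S$. The limiting normal cone is $N_\Omega$ [21, Chap. 6]. A set is *meager* if it is a countable union of nowhere dense sets. We write $\gamma$ for the standard Gaussian measure and $\mathsf H_*$ for singular homology with integer coefficients.

From [7, Secs. 2.1–2.2] we use homotopy invariance and the relative Mayer–Vietoris sequence. The latter states that, for open subsets $E',E''$ of a space $B$, the sequence

$$
\cdots\to\mathsf H_i(B,E'\cap E'')\to \mathsf H_i(B,E')\oplus\mathsf H_i(B,E'')\to\mathsf H_i(B,E'\cup E'')\to\mathsf H_{i-1}(B,E'\cap E'')\to\cdots\tag{1.2}
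$$

is exact and commutes with inclusions.

## 2 Smooth Schemes

In this section and the next, $\Omega\subset\mathbb R^n$ is any closed set and $\bar x\in\Omega$. The approximating problems are

$$
\underset{x,\,y}{\text{minimize}}\ \ f(x)+p^\nu(x,y)\quad\text{subject to}\quad c_i^\nu(x,y)\le 0,\quad i=1,\dots,r^\nu .\tag{2.1}
$$

The dimension of the auxiliary vector $y$ and the number $r^\nu$ may vary with $\nu$ and may be zero. An equality is written as two inequalities. We abbreviate $z=(x,y)$.

**2.1 Definition** (smooth scheme). *A* smooth scheme *for $\Omega$ at $\bar x$ consists of smooth functions $p^\nu,c^\nu_i$ and tolerances $\varepsilon^\nu>0$ such that the following hold for some closed ball $D$ centered at $\bar x$.*

(i) *If $x^\nu\in D\to x$ along a subsequence on which $c^\nu(x^\nu,y^\nu)\le0$ and $p^\nu(x^\nu,y^\nu)\le1$, then $x\in\Omega$ and $\liminf p^\nu(x^\nu,y^\nu)\ge0$ along that subsequence.*

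(ii) *For each $x\in\Omega\cap D$, there are $x^\nu\to x$ and $y^\nu$ with $c^\nu(x^\nu,y^\nu)\le0$ for large $\nu$ and $\limsup p^\nu(x^\nu,y^\nu)\le0$.*

(iii) *For each $\nu$, there is $\eta>0$ such that $\{z\mid x\in D,\ p^\nu(z)\le1,\ c_i^\nu(z)\le\eta\ \forall i\}$ is bounded.*

Conditions (i) and (ii) hold when the penalty, minimized over feasible $y$, epi-converges to the indicator function of $\Omega$. Condition (iii) is automatic without auxiliary variables. All three persist when $D$ shrinks, so we take its radius to be $\rho\le1$. No constraint qualification is imposed on (2.1), and the tolerances may vanish arbitrarily fast. The format includes the relaxations of Section 1 as well as smoothing [5], penalty [10], and lifting [27] methods.

For the stopping test, let $S^\nu(x)$ be the set of $v\in\mathbb R^n$ for which there are $y$ and $\lambda\ge0$ with

$$
\Big\|(v,0)+\nabla p^\nu(z)+\sum\nolimits_i\lambda_i\nabla c_i^\nu(z)\Big\|<\varepsilon^\nu,\qquad c_i^\nu(z)<\varepsilon^\nu,\qquad|\lambda_ic_i^\nu(z)|<\varepsilon^\nu\quad\forall i .\tag{2.2}
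$$

A point $x$ is an acceptable output for (2.1) when $\nabla f(x)\in S^\nu(x)$. This is the complementary approximate KKT test of [1, 16], taken with strict inequalities and exactly nonnegative multipliers. Lower bounds for this test also apply to every more permissive one.

We say that $x$ is *a limit of the scheme for $f$* if, along a subsequence, there are $x^\nu\to x$ with $\nabla f(x^\nu)\in S^\nu(x^\nu)$. Define $S$ by

$$
\operatorname{gph}S=\operatorname{LimOut}(\operatorname{gph}S^\nu).
$$

This mapping describes exactly what the scheme guarantees.

**2.2 Proposition** (meaning of the outer limit). *For any $x\in\mathbb R^n$, the following hold.*

(a) *One has $v\in S(x)$ if and only if $x$ is a limit of the scheme for some smooth $f$ with $\nabla f(x)=v$.*

(b) *For all $v\in S(x)$ outside a meager subset of $\mathbb R^n$, one can take $f=\langle v,\cdot\rangle$.*

**Proof.** In (a), sufficiency follows from the continuity of $\nabla f$. For necessity, let $(x^\nu,v^\nu)\in\operatorname{gph}S^\nu$ converge to $(x,v)$ along a subsequence. The graphs are open, so we may assume that $d^\nu=\|x^\nu-x\|>0$. Thin the subsequence until each $d^\nu$ is less than a quarter of its predecessor. The closed balls with centers $x^\nu$ and radii $d^\nu/2$ are then disjoint.

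Let $\chi$ be smooth, supported in the ball of radius $1/2$ about the origin, with $\chi(0)=1$. Set

$$
f(x')=\langle v,x'\rangle+\sum\nolimits_\nu\chi\big((x'-x^\nu)/d^\nu\big)\,\langle v^\nu-v,\,x'-x^\nu\rangle .
$$

The summands have disjoint supports and $C^1$-norms of order $\|v^\nu-v\|$. Hence $f$ is smooth, $\nabla f(x^\nu)=v^\nu$, and $\nabla f(x)=v$.

For (b), let $O_j$ be the union of the sets $S^\nu(x')$ with $\nu\ge j$ and $\|x'-x\|<1/j$. It is open, and its closure contains $S(x)$. The point $x$ is a limit for $\langle v,\cdot\rangle$ precisely when $v\in\bigcap_jO_j$. Every other $v\in S(x)$ lies in the boundary of some $O_j$, and these boundaries are nowhere dense. ∎

We next absorb the constraints into a single smooth function. A logarithmic penalty is convenient because it satisfies the last inequality in (2.2) automatically.

**2.3 Proposition** (penalization). *For a smooth scheme, there are compact sets $Z^\nu$, smooth functions $\psi^\nu$, and numbers $\delta^\nu>0$ with $\delta^\nu\to0$ that have the following properties.*

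(a) *On $Z^\nu$, one has $x\in D$, $\operatorname{dist}(x,\Omega\cap D)\le\delta^\nu$, and $\psi^\nu\ge-\delta^\nu$.*

(b) *If $x\in D$, $c^\nu(z)\le0$, and $p^\nu(z)\le1$, then $z\in Z^\nu$ and $\psi^\nu(z)=p^\nu(z)$.*

(c) *If $z\in Z^\nu$ and $\nabla_y\psi^\nu(z)=0$, then $-\nabla_x\psi^\nu(z)\in S^\nu(x)$.*

(d) *For each $j\in\mathbb N$, the following set is open:*

$$
B_j^\nu=\{z\in Z^\nu\mid\|x-\bar x\|<\rho/j,\ \psi^\nu(z)<1/j\}.
$$

**Proof.** Fix $\nu$. Let $P=\sum_i\max\{0,c_i^\nu\}^2$ and

$$
Z(\eta)=\{z\mid x\in D,\ p^\nu(z)\le1,\ P(z)\le\eta^2\}.
$$

By (iii), these sets are compact for small $\eta$, and they decrease to $Z(0)$ as $\eta\searrow0$. We can therefore choose $\eta\in(0,\varepsilon^\nu)$ such that $Z^\nu=Z(\eta)$ is compact and each $z\in Z^\nu$ admits $z'\in Z(0)$ with

$$
\|x-x'\|+|p^\nu(z)-p^\nu(z')|<1/\nu .
$$

Define

$$
\psi^\nu=p^\nu+\tfrac12\varepsilon^\nu\ln(1+P/\theta),
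$$

with $\theta>0$ so small that $\psi^\nu\ge1$ at all points of $Z^\nu$ where $P=\eta^2$.

Let $\delta^\nu$ be $1/\nu$ plus the supremum over $Z^\nu$ of $\max\{\operatorname{dist}(x,\Omega\cap D),-p^\nu(z)\}$, where an empty supremum is zero. Condition (i) and the choice of $\eta$ give $\delta^\nu\to0$. Since $\psi^\nu\ge p^\nu$, (a) follows. Item (b) is immediate.

We have $\nabla\psi^\nu=\nabla p^\nu+\sum_i\lambda_i\nabla c_i^\nu$, where

$$
\lambda_i=\frac{\varepsilon^\nu\max\{0,c_i^\nu\}}{\theta+P}\ge0,\qquad 0\le\lambda_ic_i^\nu\le\frac{\varepsilon^\nu P}{\theta+P}<\varepsilon^\nu .
$$

Moreover, $c_i^\nu\le\eta<\varepsilon^\nu$ on $Z^\nu$, which proves (c). Finally, $B_j^\nu$ is described by the strict inequalities $\|x-\bar x\|<\rho/j$, $P<\eta^2$, and $\psi^\nu<1/j$. This gives (d). ∎

## 3 Essential Functions

Fix a smooth scheme and the objects from Proposition 2.3. Let $\mathcal L$ be the set of Lipschitz functions $\ell:D\to\mathbb R$ with $\ell(\bar x)=0$. For $\ell\in\mathcal L$, define the open sets

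$$
E_j^\nu(\ell)=\{z\in B_j^\nu\mid\ell(x)+\psi^\nu(z)<-j\delta^\nu\}.
$$

Both $B_j^\nu$ and $E_j^\nu(\ell)$ shrink as $j$ grows. Their topology may be arbitrarily complicated, so we record only whether some homology persists as $j$ varies.

**3.1 Definition** (essential function). *A function $\ell\in\mathcal L$ is* inessential *if for every $j$ there is $k\ge j$ such that the map induced by inclusion,*

$$
\mathsf H_*\big(B_k^\nu,E_k^\nu(\ell)\big)\to\mathsf H_*\big(B_j^\nu,E_j^\nu(\ell)\big),
$$

*is zero for all sufficiently large $\nu$. Otherwise, $\ell$ is* essential.

**3.2 Theorem** (essential functions produce limits). *Suppose that $f$ is smooth, $f(\bar x)=0$, and $f$ is essential. Then $\nabla f(\bar x)\in S(\bar x)$. If, in addition,*

$$
\nabla f(x)\notin S(x)\quad\text{for all }x\in\Omega\setminus\{\bar x\}\text{ near }\bar x,\tag{3.1}
$$

*then $\bar x$ is a limit of the scheme for $f$ itself.*

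**Proof.** If $\nabla f(\bar x)\notin S(\bar x)$, then $\bar x$ is not a limit for $f$, and (3.1) holds because $\operatorname{gph}S$ is closed. Both assertions therefore follow if we assume (3.1), assume that $\bar x$ is not a limit for $f$, and show that $f$ is inessential.

Let $L$ be a Lipschitz constant of $f$ on $D$, and set $\Psi^\nu(z)=f(x)+\psi^\nu(z)$. Fix $j$. Choose $R>0$ so small that:

- $R<\rho/j$ and $LR<1/(2j)$;
- (3.1) holds for $0<\|x-\bar x\|\le R$;
- for large $\nu$, no $x$ with $\|x-\bar x\|\le R$ satisfies $\nabla f(x)\in S^\nu(x)$.

Let $Y^\nu=\{z\in Z^\nu\mid\|x-\bar x\|\le R\}$. We call its subset on which $\|x-\bar x\|\ge R/2$ the *shell*.

First, we construct a descent field. By Proposition 2.3(c), $\nabla\Psi^\nu$ has no zero on $Y^\nu$ for large $\nu$. There is also $\kappa>0$ such that, for large $\nu$, every point of the shell satisfies

$$
\nabla_y\Psi^\nu(z)\ne0\quad\text{or}\quad\|\nabla_x\Psi^\nu(z)\|>\kappa .\tag{3.2}
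$$

Otherwise, a subsequence of shell points would have $\nabla_y\psi^\nu(z^\nu)=0$, $x^\nu\to x$, and $-\nabla_x\psi^\nu(z^\nu)\to\nabla f(x)$. Proposition 2.3(a,c) would then give $x\in\Omega$ and $\nabla f(x)\in S(x)$, contrary to (3.1).

Thus, at each $z\in Y^\nu$ there is a vector $d=(d_x,d_y)$ with $\langle\nabla\Psi^\nu(z),d\rangle<-1$. At shell points we can also arrange $\|d_x\|\le1/\kappa$. In the first case of (3.2), take $d_x=0$. In the second, take $d_y=0$ and $d_x=-\nabla_x\Psi^\nu/(\kappa\|\nabla_x\Psi^\nu\|)$.

Each descent inequality persists on a neighborhood of its point, and for points off the shell we take neighborhoods that miss the shell. A partition of unity then gives a compactly supported $C^\infty$ vector field $V$ such that

$$
\langle\nabla\Psi^\nu,V\rangle<-1\ \text{ on }Y^\nu,\qquad\|V_x\|\le1/\kappa\ \text{ on the shell}.
$$

Second, we follow the flow of $V$. Choose $k\ge j$, independent of $\nu$, with

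$$
\rho/k<R/2,\qquad T:=(L+2)/k<\min\{\kappa R/2,\ 1/(2j)\}.
$$

A trajectory starting in $B_k^\nu$ initially has $\Psi^\nu<(L+1)/k$. It starts in the open set $O=\{z\in B_j^\nu\mid\|x-\bar x\|<R\}$, whose closure lies in $Y^\nu$. Suppose that it first leaves $O$ at a time $t\le T$. Until then $\Psi^\nu$ decreases, and $x$ moves at speed at most $1/\kappa$ while in the shell. Hence

$$
\|x(t)-\bar x\|\le R/2+T/\kappa<R,\qquad\psi^\nu(z(t))\le\Psi^\nu(z(t))+LR<1/j .
$$

Since $z(t)\in Z^\nu$, this puts $z(t)$ in $O$, a contradiction.

The trajectory therefore stays in $O\subset B_j^\nu$ on $[0,T]$, and

$$
\Psi^\nu(z(T))<(L+1)/k-T=-1/k\le-j\delta^\nu
$$

for large $\nu$. Trajectories starting in $E_k^\nu(f)$ remain in $E_j^\nu(f)$ because $\Psi^\nu$ decreases. The flow is thus a homotopy of pairs from the inclusion to a map with image in $E_j^\nu(f)$. Such a map is zero on relative homology, so $f$ is inessential. ∎

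Whether a given function is essential depends on the scheme. The following relations hold for every scheme.

**3.3 Theorem** (calculus of essential functions). *Let $\ell,\ell'\in\mathcal L$.*

(a) *If $\ell=\ell'$ on $\Omega\cap D$, then either both are essential or neither is.*

(b) *If $\ell\ge0$ on $\Omega\cap D$, then $\ell$ is essential.*

(c) *If three of the four functions $\ell$, $\ell'$, $\min\{\ell,\ell'\}$, $\max\{\ell,\ell'\}$ are inessential, then so is the fourth.*

(d) *If $\max\{\ell,\ell'\}\ge0$ on $\Omega\cap D$ and $\bar x$ is not a local minimizer of $\ell'$ on $\Omega$, then $\ell$ or $\min\{\ell,\ell'\}$ is essential.*

**Proof.** We omit the superscript $\nu$ on sets.

For (a), let the integer $s$ be a Lipschitz constant of $\ell-\ell'$. Proposition 2.3(a) gives $|\ell-\ell'|\le s\delta^\nu$ on $Z$. For $k\ge j+s$, we obtain inclusions of pairs

$$
\big(B_{k+s},E_{k+s}(\ell')\big)\subset\big(B_k,E_k(\ell)\big)\subset\big(B_{j+s},E_{j+s}(\ell)\big)\subset\big(B_j,E_j(\ell')\big).
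$$

If $\ell$ is inessential, then the middle inclusion is zero on homology for a suitable $k$ and large $\nu$. Hence $\ell'$ is inessential. The converse is symmetric.

For (b), let the integer $s$ be a Lipschitz constant of $\ell$. Then $\ell+\psi^\nu\ge-(s+1)\delta^\nu$ on $Z$, so

$$
E_j(\ell)=\emptyset\quad\text{for all }j\ge s+1\text{ and all }\nu .\tag{3.3}
$$

For each $k$, the set $B_k$ is nonempty for large $\nu$, by (ii) and Proposition 2.3(b). Thus $\mathsf H_0(B_k)\to\mathsf H_0(B_j)$ is nonzero, and $\ell$ is essential.

For (c), observe that

$$
E_j(\min\{\ell,\ell'\})=E_j(\ell)\cup E_j(\ell'),\qquad E_j(\max\{\ell,\ell'\})=E_j(\ell)\cap E_j(\ell').
$$

The four homology groups therefore fit into (1.2). The group of the fourth function is equal to, or is a direct summand of, the middle term of an exact piece $\Gamma_j'\to\Gamma_j\to\Gamma_j''$ whose outer terms come from inessential functions.

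Given $j$, choose $k\ge j$ such that $\Gamma_k'\to\Gamma_j'$ is zero for large $\nu$. Then choose $l\ge k$ such that $\Gamma_l''\to\Gamma_k''$ is zero for large $\nu$. The image in $\Gamma_k$ of an element of $\Gamma_l$ maps to zero in $\Gamma_k''$. By exactness it comes from $\Gamma_k'$, and so it vanishes in $\Gamma_j$. This proves (c).

For (d), suppose that $\ell$ and $\ell''=\min\{\ell,\ell'\}$ are both inessential. By (3.3) applied to the maximum, there is $j$ such that the open sets $E_j(\ell)$ and $E_j(\ell')$ are disjoint for all $\nu$. Let $k$ correspond to $j$ for $\ell''$ in Definition 3.1, and let $l$ correspond to $k$ for $\ell$.

Choose $x\in\Omega$ with $\|x-\bar x\|<\rho/l$ and $\ell'(x)<0$. By (ii) and Proposition 2.3(b), there is a point $z\in E_l(\ell')$ for large $\nu$. Its class vanishes in $\mathsf H_0(B_k,E_k(\ell))$, so a path in $B_k$ joins $z$ to $E_k(\ell)$.

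This path is a relative cycle of $(B_k,E_k(\ell''))$, and its class vanishes in $\mathsf H_1(B_j,E_j(\ell''))$. Taking the boundary shows that its endpoints lie in one path component of $E_j(\ell'')$. This is impossible, because that set is the disjoint union of the open sets $E_j(\ell)$ and $E_j(\ell')$, and each contains one endpoint. ∎

## 4 Optimality of C-Stationarity

We return to (1.1) and fix $\bar x\in\Omega$. A function among $g_i,h_i,G_i,H_i$ is *active* if it vanishes at $\bar x$. We assume the linear independence qualification (MPCC-LICQ): the gradients of the active functions at $\bar x$ are linearly independent. The biactive pairs are numbered $1,\dots,m$, with $m\ge1$.

Let $q$ be a linear combination of the active functions outside the biactive pairs, with nonnegative coefficients on the $g_i$. For $u=(\alpha_1,\beta_1,\dots,\alpha_m,\beta_m)\in\mathbb R^{2m}$, set

$$
f_u=q+\sum\nolimits_{i=1}^m(\alpha_iG_i+\beta_iH_i).
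$$

The point $\bar x$ is weakly stationary for $f$ if $\nabla f(\bar x)=\nabla f_u(\bar x)$ for some such $q$ and $u$. The multipliers are then unique. It is C-, A-, or M-stationary if, in addition, $u$ lies in $C^m$, $A^m$, or $M^m$, respectively. Under MPCC-LICQ, M-stationarity is equivalent to $-\nabla f(\bar x)\in N_\Omega(\bar x)$.

Fix any such $q$. The *admitted multipliers* of a smooth scheme form the closed set

$$
U=\{u\in\mathbb R^{2m}\mid\nabla f_u(\bar x)\in S(\bar x)\}.
$$

By Proposition 2.2(a), $u\in U$ exactly when $\bar x$ is a limit of the scheme for some smooth objective with the multipliers specified by $q$ and $u$. A smaller $U$ means a stronger guarantee.

We begin with what can be achieved. The case $J=\emptyset$ below is Scholtes' relaxation, for which the conclusion is known [16]. Each index in $J$ adds a constraint that cuts off the corner of $K$.

**4.1 Proposition** (two relaxations). *Let $J\subset\{1,\dots,m\}$, $t^\nu\searrow0$, and $0<\varepsilon^\nu\le(t^\nu)^4$. With $p^\nu=0$ and no auxiliary variables, the constraints*

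$$
g\ge0,\quad h=0,\qquad G_i\ge0,\quad H_i\ge0,\quad G_iH_i\le(t^\nu)^3\ \ \forall i,\qquad G_i+H_i\ge t^\nu\ \ \forall i\in J
$$

*define a smooth scheme at $\bar x$. Every $u\in U$ has $(\alpha_i,\beta_i)\in A$ for $i\in J$ and $(\alpha_i,\beta_i)\in C$ for $i\notin J$.*

**Proof.** Conditions (i) and (iii) are clear. Take $D$ so small that, on $D$, the inactive functions remain positive and the active gradients remain independent. Let $x\in\Omega\cap D$. The inverse function theorem gives $x^\nu\to x$ at which the active functions keep their values from $x$, except that $G_i(x^\nu)=t^\nu$ for those $i\in J$ with $G_i(x)=H_i(x)=0$. These points verify (ii).

Let $u\in U$. Along a subsequence, there are $x^\nu\to\bar x$ and $v^\nu\in S^\nu(x^\nu)$ with $v^\nu\to\nabla f_u(\bar x)$. By (2.2), $v^\nu$ is a linear combination of the gradients of $g_i,h_i,G_i,H_i$ at $x^\nu$, up to a vanishing error. The coefficients of inactive $g_i$ tend to zero. For a given pair, with indices suppressed, the coefficients of $\nabla G$ and $\nabla H$ are

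$$
\alpha=\lambda+\xi-\omega H,\qquad\beta=\lambda'+\xi-\omega G .
$$

Here $\lambda,\lambda',\omega,\xi\ge0$ are the multipliers of $G\ge0$, $H\ge0$, the product constraint, and the cut. We set $\xi=0$ if there is no cut.

After passing to a further subsequence, each pair stays in one of two cases.

1. If $GH\le t^3/2$, then $\omega\le2\varepsilon/t^3\to0$.
2. If $GH>t^3/2$, then $G,H>-\varepsilon$ forces $G,H>0$ for large $\nu$. As both are bounded, both exceed a fixed positive multiple of $t^3$. Hence $\lambda,\lambda'\to0$.

Suppose that $G(\bar x)>0=H(\bar x)$, so that $\xi=0$ and $\lambda\to0$. In case 1, $\alpha\to0$. In case 2, $\alpha=\lambda+(H/G)(\beta-\lambda')$ with $H/G\to0$. In both cases $|\alpha|\le o(1)(1+|\beta|)$. A symmetric estimate holds when $H(\bar x)>0$. MPCC-LICQ now shows that the coefficients of the active gradients are bounded and converge to those of $\nabla f_u(\bar x)$.

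Consider a biactive pair. In case 1, both limiting coefficients are nonnegative. In case 2 without a cut, both are nonpositive. This settles $i\notin J$.

In case 2 with a cut, we may assume that $G\ge H$ along a subsequence. Then $G>(t-\varepsilon)/2$ and $GH<t^3+\varepsilon$, so $\tau=H/G\to0$. Since

$$
\alpha-\tau\beta=\lambda-\tau\lambda'+(1-\tau)\xi\ge-\tau\lambda',
$$

the limit of $\alpha$ is nonnegative. The limiting pair lies in $A$. ∎

For the lower bounds, consider an arbitrary smooth scheme at $\bar x$. Before applying Section 3, shrink $D$ so that the inactive functions are positive on it. Then $q\ge0$ on $\Omega\cap D$. We call $u$ *essential* if $f_u$ is. Theorems 3.2 and 3.3(b) give

$$
\mathbb R^{2m}_+\subset\{u\mid u\text{ is essential}\}\subset U .\tag{4.1}
$$

**4.2 Proposition** (rectangle rules). *Fix $i\in\{1,\dots,m\}$, numbers $\alpha^-<0<\alpha^+$ and $\beta^-<0<\beta^+$, and all entries of $u$ outside the $i$th pair. Let $u^{++},u^{+-},u^{-+},u^{--}$ be the four vectors whose $i$th pair is $(\alpha^\pm,\beta^\pm)$.*

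(a) *The number of essential vectors among these four is not one.*

(b) *If the fixed entries are nonnegative and $u^{--}$ is inessential, then both $u^{-+}$ and $u^{+-}$ are essential.*

**Proof.** At each point of $\Omega$, one of $G_i,H_i$ is zero and the other is nonnegative. Consequently,

$$
\min\{f_{u^{-+}},f_{u^{+-}}\}=f_{u^{--}},\qquad\max\{f_{u^{-+}},f_{u^{+-}}\}=f_{u^{++}}\qquad\text{on }\Omega .
$$

Theorem 3.3(a,c) yields (a).

In (b), the maximum is nonnegative on $\Omega\cap D$. By MPCC-LICQ, there are feasible points arbitrarily near $\bar x$ at which $H_i>0$ and all other active functions vanish. At these points, $f_{u^{+-}}=\beta^-H_i<0$. Theorem 3.3(a,d) then shows that $u^{-+}$ is essential. The argument for $u^{+-}$ is symmetric. ∎

For $\sigma\in\{-1,1\}^{2m}$, let $\sigma u$ denote the componentwise product.

**4.3 Theorem** (best possible guarantees). *Suppose that MPCC-LICQ holds at $\bar x\in\Omega$ and that there are $m\ge1$ biactive pairs.*

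(a) *For every smooth scheme and every $u$ with positive entries, at least $2^m$ of the $4^m$ vectors $\sigma u$ belong to $U$. If exactly $2^m$ do, then they are the ones in $C^m$.*

(b) *For every smooth scheme,*

$$
\gamma(U)\ \ge\ 2^{-m}=\gamma(C^m)\ >\ 4^{-m}=\gamma(M^m).
$$

*If $\gamma(U)=2^{-m}$, then $U$ contains $C^m$ and differs from it by a null set. Scholtes' relaxation, with the tolerances in Proposition 4.1, has $U=C^m$.*

(c) *Let $Q_1,\dots,Q_m\subset\mathbb R^2$ be closed cones. There is a smooth scheme with $U\subset Q_1\times\cdots\times Q_m$ if and only if each $Q_i$ contains $C$ or contains $A$.*

*In particular, for every smooth scheme there is a smooth objective for which $\bar x$ is a limit of the scheme and is not M-stationary.*

**Proof.** We start with a count. View the sign patterns as elements of $W^m$, where $W=\{++,+-,-+,--\}$. A *line* consists of the four patterns that agree outside one given position. Suppose that a nonempty set $\Sigma\subset W^m$ meets no line in exactly one point. We claim that $|\Sigma|\ge2^m$, with equality only if $\Sigma$ is a product of two-element sets.

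This is clear for $m=1$. For $m>1$, split $\Sigma$ into four subsets of $W^{m-1}$ according to the last position. Each nonempty subset inherits the hypothesis, so by induction it has at least $2^{m-1}$ elements. Each of its elements also belongs to another of the four subsets, so at least two are nonempty. This gives $|\Sigma|\ge2^m$. In the case of equality, exactly two are nonempty, they coincide, and they have $2^{m-1}$ elements. The claim follows by induction.

For (a), let $\Sigma$ be the set of $\sigma$ for which $\sigma u$ is essential. It contains the all-plus pattern by (4.1), and it satisfies the hypothesis of the claim by Proposition 4.2(a). Hence $|\Sigma|\ge2^m$, and (4.1) gives the first assertion.

If exactly $2^m$ of the vectors lie in $U$, then $|\Sigma|=2^m$. Thus $\Sigma=\prod_i\{++,w_i\}$ for some $w_i\in W$. If some $w_i$ were not $--$, then Proposition 4.2(b) would place three elements of $\Sigma$ on a line through the all-plus pattern. Therefore $w_i=--$ for every $i$, which proves (a).

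For (b), the invariance of $\gamma$ under sign changes gives

$$
\gamma(U)=\int_{(0,\infty)^{2m}}\big|\{\sigma\mid\sigma u\in U\}\big|\,d\gamma(u)\ \ge\ 2^m\,4^{-m}.
$$

If equality holds, then the integrand equals $2^m$ almost everywhere. By (a), $U$ then contains a dense subset of $C^m$. Since $U$ is closed, it contains $C^m$, and the two sets have the same measure. Scholtes' relaxation has $U\subset C^m$ by Proposition 4.1, so it attains equality and has $U=C^m$.

For (c), sufficiency follows from Proposition 4.1 with $J=\{i\mid A\subset Q_i\}$. For necessity, fix $i$. By (4.1), $\mathbb R^2_+\subset Q_i$. If $Q_i$ contains the open negative quadrant, then it contains $C$ because it is closed.

Otherwise, there are $\alpha,\beta<0$ such that $(t\alpha,t\beta)\notin Q_i$ for every $t>0$. Any vector with such an $i$th pair lies outside $U$ and is therefore inessential. Proposition 4.2(b) gives

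$$
(t\alpha,\beta^+)\in Q_i,\qquad(\alpha^+,t\beta)\in Q_i\qquad\text{for all }t,\alpha^+,\beta^+>0 .
$$

Hence $Q_i$ contains both mixed quadrants, and $A\subset Q_i$.

Finally, (b) shows that $U\not\subset M^m$. Proposition 2.2(a) supplies the objective, and the uniqueness of the multipliers shows that $\bar x$ is not M-stationary for it. ∎

Since $M=C\cap A$, every multiplier vector outside $M^m$ is excluded by one of the relaxations in Proposition 4.1. The theorem shows that no single scheme excludes them all.

## 5 Examples

The first two examples show that the obstruction requires neither complicated objectives nor, for regular relaxations, inexact solutions. The others concern different feasible sets, for which M-stationarity means $-\nabla f(\bar x)\in N_\Omega(\bar x)$.

**5.1 Example** (linear objectives). *Let $\Omega=K^m$ and $\bar x=0$. For every smooth scheme, there is a linear objective for which the origin is a limit and is not M-stationary.*

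*Suppose, in addition, that all feasible limits of the scheme are weakly stationary, for all smooth objectives. Then the origin is a limit for a standard Gaussian linear objective with probability at least $2^{-m}$. Conditional on this event, it is M-stationary with probability at most $2^{-m}$.*

**Detail.** Here $f_u=\langle u,\cdot\rangle$ and $U=S(0)$. By Baire's theorem, there is $u$ with positive entries such that no $\sigma u$ lies in the meager set of Proposition 2.2(b). By Theorem 4.3(a), $U$ contains some $\sigma u\ne u$. This vector lies outside $M^m$, which proves the first assertion.

Under the additional hypothesis, Proposition 2.2(a) shows that $v_ix_i=0$ for all $i$ whenever $x\in\Omega$ and $v\in S(x)$. Thus (3.1) holds for every linear objective without zero coefficients. By Theorem 3.2, the origin is a limit for each such objective that is essential.

The event in question is the Borel set $\bigcap_jO_j$ from the proof of Proposition 2.2. The count of essential sign patterns in the proof of Theorem 4.3 gives it probability at least $2^{-m}$. The last assertion follows from $\gamma(M^m)=4^{-m}$. ∎

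**5.2 Example** (exact KKT points). *Suppose that a smooth scheme for (1.1) has no auxiliary variables and that each problem (2.1) satisfies the Mangasarian–Fromovitz qualification at its feasible points in $D$. Then the lower bounds in Theorem 4.3 remain valid when $S^\nu$ is defined by the exact KKT conditions.*

**Detail.** Fix $\nu$. Consider pairs $(x,v)$ with $x\in D$ and $\|v\|\le\nu$ that satisfy (2.2) for a sequence of tolerances tending to zero. Their multipliers are bounded, since otherwise a normalized limit would violate the qualification. (For an equality constraint, the two multipliers are first combined into one.) Every cluster point therefore satisfies the exact KKT conditions.

By compactness, we can choose $\varepsilon^\nu$ so that every such pair is within $1/\nu$ of an exact one. With these tolerances, $S(\bar x)$ is contained in its exact counterpart, and the theorem applies.

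The relaxations in [13, 14] fall outside this example because an active constraint has zero gradient where $G_i=H_i=t$. A positive tolerance restores the lower bounds for them. ∎

**5.3 Example** (vanishing constraints). *No smooth scheme for $\Omega=\{(a,b)\mid b\ge0,\ ab\le0\}$ guarantees M-stationarity at the origin. For individual regularizations of such constraints, see [9].*

**Detail.** The set is the union of $\{a\le0,\ b\ge0\}$ and $\{a\ge0,\ b=0\}$. Every regular normal has a zero entry, and hence so does every limiting normal.

Let $\ell=-a+b$ and $\ell'=|a|-b$. On $\Omega$, their maximum is $|a|+b\ge0$ and their minimum is $-a-b$. Moreover, $\ell'(0,b)<0$ for $b>0$. Theorems 3.3(a,d) and 3.2 show that $S(0)$ contains $(-1,1)$ or $(-1,-1)$. Neither vector lies in $-N_\Omega(0)$, and Proposition 2.2(a) gives the conclusion. ∎

**5.4 Example** (nonnegative sparse vectors). *Let $1\le s<n$, and let $\Omega$ consist of the nonnegative vectors in $\mathbb R^n$ with at most $s$ nonzero entries. No smooth scheme guarantees M-stationarity at a point $\bar x\in\Omega$ with exactly $s-1$ nonzero entries.*

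**Detail.** Let $I$ index the zero entries of $\bar x$, and assume that $1,2\in I$. Near $\bar x$, at most one entry in $I$ of a feasible point is positive. If entry $i\in I$ is positive, then regular normals have zero $i$th entry. If none is, then regular normals are nonpositive on $I$. Thus every vector in $-N_\Omega(\bar x)$ is nonnegative on $I$ or has a zero entry in $I$.

With $w=\sum_{i\in I\setminus\{1,2\}}x_i$, set $\ell=-x_1+x_2+w$ and $\ell'=x_1-x_2+w$. On $\Omega$ near $\bar x$, their maximum is nonnegative and their minimum is $-x_1-x_2+w$. Increasing $x_2$ from $\bar x$ makes $\ell'$ negative.

By Theorems 3.3(a,d) and 3.2, $S(\bar x)$ contains the gradient of $\ell$ or that of $-x_1-x_2+w$. Neither lies in $-N_\Omega(\bar x)$. ∎

**5.5 Example** (semidefinite complementarity). *Let $\Omega$ consist of the pairs $(X,Y)$ of symmetric positive semidefinite matrices with $XY=0$. No smooth scheme guarantees M-stationarity at a point $(\bar X,\bar Y)\in\Omega$ for which $\bar X+\bar Y$ has a one-dimensional kernel.*

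**Detail.** Near this point, $Z=X-Y$ has a simple eigenvalue $\lambda(Z)$ close to zero, and its other eigenvalues stay away from zero. Let $\Pi(Z)$ be the spectral projector of $\lambda(Z)$, and let $Z_+$ be the part of $Z$ that belongs to the other positive eigenvalues. All three depend smoothly on $Z$.

The pairs with $X=Z_++G\,\Pi(Z)$ for some $G\in\mathbb R$ form a smooth submanifold with coordinates $(Z,G)$. On it, $G$ and $H=G-\lambda(Z)$ have independent differentials. A pair belongs to $\Omega$ exactly when $X$ is the positive semidefinite part of $Z$. Locally, this means that it lies on the submanifold and $G=\max\{0,\lambda(Z)\}$, which is equivalent to $(G,H)\in K$.

After choosing local equations for the submanifold and extending $G,H$ smoothly, $\Omega$ has the form (1.1) with MPCC-LICQ and $m=1$. Definition 2.1 depends only on the set $\Omega$ near the point, so Theorem 4.3 applies. ∎

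## References

1. R. Andreani, J. M. Martínez, and B. F. Svaiter. A new sequential optimality condition for constrained optimization and algorithmic consequences. *SIAM J. Optim.* 20, 2010.
2. A. Boocher and E. Grifo. Lower bounds on Betti numbers. arXiv:2108.05871, 2021.
3. K.-C. Chang. *Infinite Dimensional Morse Theory and Multiple Solution Problems*. Birkhäuser, 1993.
4. J.-P. Dussault, M. Haddou, A. Kadrani, and T. Migot. On approximate stationary points of the regularized mathematical program with complementarity constraints. *J. Optim. Theory Appl.* 186, 2020.
5. F. Facchinei, H. Jiang, and L. Qi. A smoothing method for mathematical programs with equilibrium constraints. *Math. Program.* 85, 1999.
6. L. Guo and Z. Deng. A new augmented Lagrangian method for MPCCs: theoretical and numerical comparison with existing augmented Lagrangian methods. *Math. Oper. Res.* 47, 2022.
7. A. Hatcher. *Algebraic Topology*. Cambridge University Press, 2002.
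8. T. Hoheisel, C. Kanzow, and A. Schwartz. Theoretical and numerical comparison of relaxation methods for mathematical programs with complementarity constraints. *Math. Program.* 137, 2013.
9. T. Hoheisel, B. Pablos, A.-A. Pooladian, A. Schwartz, and L. Steverango. A study of one-parameter regularization methods for mathematical programs with vanishing constraints. arXiv:2006.15662, 2020.
10. X. M. Hu and D. Ralph. Convergence of a penalty method for mathematical programming with complementarity constraints. *J. Optim. Theory Appl.* 123, 2004.
11. X. Jia, C. Kanzow, P. Mehlitz, and G. Wachsmuth. An augmented Lagrangian method for optimization problems with structured geometric constraints. *Math. Program.* 199, 2023.
12. H. Th. Jongen, J.-J. Rückmann, and V. Shikhman. MPCC: critical point theory. *SIAM J. Optim.* 20, 2009.
13. A. Kadrani, J.-P. Dussault, and A. Benchakroun. A new regularization scheme for mathematical programs with complementarity constraints. *SIAM J. Optim.* 20, 2009.
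14. C. Kanzow and A. Schwartz. A new regularization method for mathematical programs with complementarity constraints with strong convergence properties. *SIAM J. Optim.* 23, 2013.
15. C. Kanzow and A. Schwartz. Convergence properties of the inexact Lin–Fukushima relaxation method for mathematical programs with complementarity constraints. *Comput. Optim. Appl.* 59:249–262, 2014.
16. C. Kanzow and A. Schwartz. The price of inexactness: convergence properties of relaxation methods for mathematical programs with complementarity constraints revisited. *Math. Oper. Res.* 40:253–275, 2015.
17. M. Kashiwara and P. Schapira. *Sheaves on Manifolds*. Springer, 1990.
18. S. Lämmel and V. Shikhman. Solving mathematical programs with complementarity constraints by disjunctive regularizations. arXiv:2605.29757, 2026.
19. G.-H. Lin and M. Fukushima. A modified relaxation scheme for mathematical programs with complementarity constraints. *Ann. Oper. Res.* 133, 2005.
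20. A. Nurkanović, A. Pozharskiy, and M. Diehl. Solving mathematical programs with complementarity constraints arising in nonsmooth optimal control. arXiv:2312.11022, 2023.
21. R. T. Rockafellar and R. J-B Wets. *Variational Analysis*. Springer, 1998.
22. J. O. Royset. Consistent approximations in composite optimization. *Math. Program.* 201, 2023.
23. H. Scheel and S. Scholtes. Mathematical programs with complementarity constraints: stationarity, optimality, and sensitivity. *Math. Oper. Res.* 25, 2000.
24. S. Scholtes. Convergence properties of a regularization scheme for mathematical programs with complementarity constraints. *SIAM J. Optim.* 11:918–936, 2001.
25. V. Shikhman and S. Lämmel. On stability of the Scholtes regularization for mathematical programs with complementarity constraints. arXiv:2501.07383, 2025.
26. S. Steffensen and M. Ulbrich. A new relaxation scheme for mathematical programs with equilibrium constraints. *SIAM J. Optim.* 20, 2010.
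27. O. Stein. Lifting mathematical programs with complementarity constraints. *Math. Program.* 131, 2012.
28. J. Wang, A. Themelis, I. Markovsky, and P. Patrinos. A Lasry–Lions envelope approach for mathematical programs with complementarity constraints. arXiv:2507.04694, 2025.
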